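# A short proof of Kruglikov's criterion for Liouville metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov characterised by differential invariants the surface metrics whose geodesic flow has an additional quadratic integral. His proof uses multi-brackets, Spencer cohomology and computer algebra, and his invariants fill several pages. We write the invariants in a few lines and prove the criterion by hand, from one commutator formula and the Frobenius theorem. We also recover his count of quadratic integrals in all the other cases, and show that his four conditions of order 7 can be replaced by one of order 6 and one of order 7.

## 1. Known results and what is new

Let $(M,g)$ be a smooth, oriented, connected and simply connected Riemannian surface, for example a small disc, with Gauss curvature $K$. Let $N$ be the dimension of the space of integrals of the geodesic flow that are quadratic in the momenta, the Hamiltonian included. The metric is *Liouville* if $N\ge2$. By a classical theorem [D, B], such a metric has the form $(f_1(x)+f_2(y))(dx^2+dy^2)$ near a generic point, and every metric of this form is Liouville.

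**Known results.** Darboux and Koenigs [D] studied the metrics with $N>2$. Sulikovskii gave a criterion for $N\geq 2$ which, according to [K], is not explicit; see also the history in [MS]. The recognition problem was solved in two independent papers.

- Kruglikov [K] determined $N$ by scalar differential invariants, near regular points. His main theorem [K, Theorem 5] treats the generic case $dK\neq0$, $I_{4b}\ne0$, $(A,B)\ne(0,0)$. It says that $g$ is Liouville if and only if
$$|A|^2=|B|^2,\qquad B\mathfrak J_1=A\mathfrak J_2,\qquad A\mathfrak J_3=B\mathfrak J_4 .$$
Here $I_{4b}$ has order 4 in the metric, $A,B$ have order 6, and the $\mathfrak J_i$ have order 7. The compatibility conditions are located by multi-brackets and Spencer cohomology and computed with Mathematica. Theorems 2, 4 and 6 of [K] treat the other cases.
- Bryant, Dunajski and Eastwood [BDE] solved the more general problem of projective metrisability. They use a connection of rank 6. Their criteria are rank conditions on matrices of sizes from $6\times6$ to $21\times6$, built from derivatives of its curvature.

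Later work includes a direct proof of Koenigs' classification for surfaces of revolution [V] and a prolongation of the Killing tensor equation in all dimensions [EL]. I know of no simpler proof of Kruglikov's criterion in the literature.

**What is new.**

1. We give closed formulas, (3)–(5) below, for the invariants in the criterion.
2. We give a complete proof that needs neither a computer nor the formal theory of PDE (§3). Two identities, (8) and (9), show that the problem is *equivalent* to the system $\bar Du=0$, $Du=\alpha u+\beta\bar u$ for one complex unknown. Then $A,B$ are the curvature of this system, and the conditions of order 7 are one Riccati equation for $-A/B$.
3. Fewer conditions are needed. The last of Kruglikov's three relations follows from the first two. In real terms, two conditions of order 6 and one of order 7 suffice (Corollary 3).

The operators $D,\bar D$ are those of Guillemin and Kazhdan [GK]. Lemma 1 is classical [D, B]; for modern uses of this point of view see [MS, S]. The constraints arise in the same order as in [K]. Differentiating the curvature to detect parallel sections is standard, and is also used in [BDE]. No result of [K] or [BDE] is used in the proofs.

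## 2. Notation and statement

### Two operators

A complex function $f$ on the unit tangent bundle has *weight* $s$ if $f(e^{i\theta}\xi)=e^{is\theta}f(\xi)$. Functions of weight 0 are functions on $M$. Twice the geodesic vector field splits as $D+\bar D$, where $D$ raises the weight by one and $\bar D$ lowers it by one. Both are derivations, and $\overline{Df}=\bar D\bar f$.

Explicitly, let $e_1,e_2$ be a positive orthonormal frame with $\nabla e_1=\omega\otimes e_2$, and identify $f$ with the function $f(e_1)$ on $M$. Then
$$Df=(e_1-ie_2)f-s\gamma f,\qquad \bar Df=(e_1+ie_2)f+s\bar\gamma f,\qquad \gamma=\omega(e_2)+i\omega(e_1).\tag{1}$$
For $g=e^{2\lambda}|dz|^2$ and $e_1=e^{-\lambda}\partial_x$, this reads
$$Df=2e^{-\lambda}(f_z-s\lambda_zf),\qquad \bar Df=2e^{-\lambda}(f_{\bar z}+s\lambda_{\bar z}f).$$
Since $K=-4e^{-2\lambda}\lambda_{z\bar z}$, it follows that
$$\bar DDf-D\bar Df=2sKf,\qquad\text{and}\qquad D\bar Df=\Delta f\ \text{ if } s=0.\tag{2}$$
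The equation $\bar Df=0$ says that $e^{s\lambda}f$ is holomorphic, so its nonzero solutions have isolated zeros.

We use the Frobenius theorem in the following form. A real-linear homogeneous system that prescribes all first derivatives of its unknowns defines a connection. A solution is therefore determined by its value at one point. Every solution satisfies the algebraic *compatibility condition* obtained by substituting the system into (2). All initial values occur if and only if this condition holds identically.

### The invariants

Where $dK\ne0$, put $k=|\operatorname{grad}K|$. The *gradient frame* has $e_1=k^{-1}\operatorname{grad}K$. Write $K_{ij}$ and $K_{ijl}=(\nabla_{e_i}\nabla^2K)(e_j,e_l)$ for the covariant derivatives of $K$ in this frame. Kruglikov's basic invariants are $I_2=K$, $I_3=k^2$,
$$(I_{4a},I_{4b},I_{4c})=k^2(K_{11},K_{12},K_{22}),\qquad (I_{5a},\dots,I_{5d})=k^3(K_{111},K_{112},K_{122},K_{222}),$$
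and so on. Define
$$\nu=\frac{\bar DK}{k},\quad a=\frac25\,\frac{D^2K}{DK},\quad b=7\operatorname{Im}(\nu a),\quad p=\bar Da-4K,\quad q=Da-a^2+\bar\nu^2p.\tag{3}$$
These have weights $-1,1,0,0,2$. In the gradient frame $\nu=1$ and $D^2K=K_{11}-K_{22}-2iK_{12}$, so $b=-\frac{28}{5}k^{-3}I_{4b}$.

Where $I_{4b}\neq0$, put $c=iq/b$ and
$$\alpha=\nu c-a,\qquad \beta=\nu\bar c,\qquad A=\bar D\alpha+|\beta|^2+4K,\qquad B=\bar D\beta+\bar\alpha\beta,\tag{4}$$
$$A_+=DA+\alpha A,\quad B_+=DB+\beta A,\quad A_-=\bar DA+\bar\beta B,\quad B_-=\bar DB+\bar\alpha B.\tag{5}$$
Evaluated in the gradient frame, these are scalar differential invariants. The orders are 5 for $\alpha,\beta$, 6 for $A,B$, and 7 for $A_\pm,B_\pm$. Up to normalisation, $A,B$ are Kruglikov's $A,B$, and $A_+,B_+,B_-,A_-$ are his $\mathfrak J_1,\dots,\mathfrak J_4$; see §5.

**Theorem 1 (the main theorem).** *Suppose that $dK$ and $I_{4b}$ vanish nowhere.*

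*(a) We have $N\le3$, with equality if and only if $A\equiv B\equiv0$.*

*(b) If $|A|^2+|B|^2$ vanishes nowhere, the following are equivalent:*

- *(i) $g$ is Liouville;*
- *(ii) $|A|^2=|B|^2$, $\;BA_+=AB_+$ and $AB_-=BA_-$;*
- *(iii) $|A|^2=|B|^2$ and $BA_+=AB_+$.*

The remaining cases involve two more invariants from [K]:
$$J_5=5I_3(I_{5a}-I_{5c})+(I_{4a}-I_{4c})(I_{4c}-6I_{4a})-25I_2I_3^3,$$
$$J_4=3(I_{4a}-I_{4c})(I_{4a}+4I_{4c})I_{4c}-15I_2I_3^3(I_{4a}+4I_{4c})+25I_3^5 .$$

**Theorem 2.** *(a) If $K$ is constant, then $N=6$.*

*(b) Suppose that $dK$ vanishes nowhere and $I_{4b}\equiv0$. If $J_5\equiv J_4\equiv0$, then $N=4$. Otherwise $N=2$ if $I_{5d}\equiv0$, and $N=1$ if not.*

Every point of an open dense subset of any surface has a neighbourhood to which one of these cases applies and in which $N$ is thereby determined.

## 3. Proof of Theorem 1

### Step 1. Remove the trace

Let $S$ be the real vector space of functions $u$ of weight $-2$ such that
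$$\bar Du=0,\qquad D^2u\ \text{ is real}.\tag{6}$$

**Lemma 1.** $N=1+\dim S$.

*Proof.* On the unit tangent bundle, a real quadratic form is $F=u+v+\bar u$, with $u$ of weight $-2$ and $v$ real of weight 0. Separating weights in $(D+\bar D)F=0$ gives $\bar Du=0$, $Du+\bar Dv=0$ and their conjugates.

The second equation says that the real 1-form $\eta=Du+\overline{Du}$ equals $-2\,dv$. By (1), $d\eta=2\operatorname{Im}(D^2u)\,\mathrm{vol}$. So $v$ exists exactly when $D^2u$ is real. It is then unique up to a constant, which corresponds to the Hamiltonian. ∎

If $\bar Du=0$, then (2) with $s=-2$ and $s=-1$ gives
$$\bar DDu=-4Ku,\qquad \bar DD^2u=D(-4Ku)-2K\,Du=-4u\,DK-6K\,Du.\tag{7}$$

### Step 2. Lower the order

**Lemma 2.** *Suppose that $dK$ vanishes nowhere, and let $u$ have weight $-2$ with $\bar Du=0$. Then $u\in S$ if and only if there is a real function $t$ on $M$ with*
$$Du+au=t\nu,\qquad bt+2\operatorname{Im}(qu)=0 .$$

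*Proof.* Put $\varphi=Du+au$. The first formula in (7) gives $\bar D\varphi=pu$. Applying $D$ to the second gives
$$\Delta D^2u=-4u\,D^2K-10\,DK\,Du-6K\,D^2u,$$
that is,
$$(\Delta+6K)\,D^2u=-10\,\varphi\,DK.\tag{8}$$
The operator $\Delta+6K$ is real. So if $u\in S$, then $\varphi\,DK$ is real. Since $DK=k\bar\nu$ and $|\nu|=1$, this means that $\varphi=t\nu$ with $t$ real.

Now assume only that $\bar Du=0$ and $\varphi=t\nu$ with $t$ real. Apply $D$ to the equation $\varphi\,DK=\bar\varphi\,\bar DK$, use $D\bar\varphi=\bar p\bar u$, and divide by $DK$:
$$D\varphi+\tfrac52a\varphi=\nu^2\bar p\bar u+t\,\Delta K/k .$$
The definition of $\varphi$ gives $D\varphi=D^2u+a\varphi+(Da-a^2)u$. Hence
$$D^2u=t\,\Delta K/k-\tfrac72\,t\,\nu a-(Da-a^2)u+\nu^2\bar p\bar u .$$
Take imaginary parts, using $\operatorname{Im}(\nu^2\bar p\bar u)=-\operatorname{Im}(\bar\nu^2pu)$:
$$-2\operatorname{Im}D^2u=bt+2\operatorname{Im}(qu).\tag{9}$$
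Both directions of the lemma follow. ∎

Under the hypotheses of Theorem 1, $b$ vanishes nowhere. The second equation of Lemma 2 then says that $t=cu+\bar c\bar u$. Therefore $S$ is exactly the solution space of
$$\bar Du=0,\qquad Du=\alpha u+\beta\bar u.\tag{10}$$

### Step 3. Read off the conditions

System (10) prescribes all first derivatives of $u$. So $\dim S\le2$, and a nonzero solution vanishes nowhere. The conjugate equations are $D\bar u=0$ and $\bar D\bar u=\bar\alpha\bar u+\bar\beta u$. The compatibility condition is therefore
$$0=\bar D(\alpha u+\beta\bar u)+4Ku=Au+B\bar u.\tag{11}$$
It holds identically if and only if $A\equiv B\equiv0$. This proves (a).

**(i) ⇒ (ii).** Let $0\ne u\in S$. Then (11) gives $|A|=|B|$. Applying $D$ and $\bar D$ to (11) and using (10) gives
$$A_+u+B_+\bar u=0,\qquad A_-u+B_-\bar u=0 .$$
Each of these shares the nonzero solution $(u,\bar u)$ with (11). So both determinants $BA_\pm-AB_\pm$ vanish.

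**(ii) ⇒ (iii)** is trivial.

**(iii) ⇒ (i).** Put $\sigma=-A/B$ and $\psi=\alpha+\beta\sigma$, so that $|\sigma|=1$. Substituting $A=-B\sigma$ in (5) gives
$$BA_+-AB_+=-B^2(D\sigma+\sigma\psi).$$
So $\sigma$ satisfies the Riccati equation $D\sigma=-\sigma\psi$. Conjugating and using $\bar\sigma=1/\sigma$, we get $\bar D\sigma=\sigma\bar\psi=\bar\alpha\sigma+\bar\beta$. Hence
$$\bar D\psi+4K=\bar D\alpha+\sigma\bar D\beta+\beta(\bar\alpha\sigma+\bar\beta)+4K=A+B\sigma=0 .$$
This is the compatibility condition of the complex-linear system $\bar Du=0$, $Du=\psi u$ in weight $-2$. That system therefore has a nowhere vanishing solution $u$.

The function $\rho=\sigma u/\bar u$ has weight 0 and modulus 1, and $D\rho=(-\psi+\psi)\rho=0$. It is thus antiholomorphic of constant modulus, hence constant. Multiplying $u$ by a suitable complex constant makes $\rho=1$. Then $\bar u=\sigma u$, so $Du=\psi u=\alpha u+\beta\bar u$. Thus $u$ solves (10), and $N\geq2$. ∎

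## 4. Proof of Theorem 2

**(a)** Let $K$ be constant. Put $\chi=Du$ and $r=D^2u$. By (7), system (6) is equivalent to
$$\bar Du=0,\quad Du=\chi,\qquad \bar D\chi=-4Ku,\quad D\chi=r,\qquad \bar Dr=-6K\chi,\quad Dr=-6K\bar\chi,$$
with $r$ real. This system gives $\bar DD-D\bar D$ the values $-4Ku$, $-2K\chi$, $0$ on $u,\chi,r$, in agreement with (2). So $\dim S=2+2+1=5$.

**(b)** Work in the gradient frame, and write $f'=e_1f$ and $\dot f=e_2f$. Put $m=K_{11}/k=k'/k$ and $h=K_{22}/k$. Since $K_{12}=0$, the frame is parallel along $e_1$, and
$$\gamma=h,\qquad [e_1,e_2]=-he_2,\qquad h'=-K-h^2 .$$
The last equation is (2) applied to $\bar\nu$. The bracket relation shows that $e_1$ preserves the kernel of $e_2$, so $e_2$ annihilates $K,k,m,m'$.

We have $K_{111}=(km)'$, $K_{122}=(kh)'$ and $K_{222}=k\dot h$. In particular $I_{5d}=k^4\dot h$. Also $a=\frac25(m-h)$ is real, and (1) gives
$$q=2a'-a^2-4K=\tfrac4{25}\,(5m'-m^2+2mh+4h^2-20K)=\tfrac4{25}\,k^{-6}J_5.\tag{12}$$
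By Lemma 2, $u\in S$ if and only if
$$\bar Du=0,\qquad t=Du+au\ \text{ is real},\qquad q\operatorname{Im}u=0.\tag{13}$$
We make three observations.

1. For real $u$, system (13) reduces to $u'=2hu$, $\dot u=0$. Its compatibility condition is $\dot h\,u=0$. So $S\neq0$ if $\dot h\equiv0$. Moreover, if all elements of $S$ are real on some disc, then $\dim S\le1$, because they are determined by their restrictions to that disc.

2. On an open set where $q=0$, we have $\dot h=0$. Indeed, applying $e_2$ to (12) gives $(m+4h)\dot h=0$. Near a point with $\dot h\ne0$ we would have $h=-m/4$, and so $\dot h=0$ after all.

3. If $S\ne0$, then $\dot h\equiv0$. Indeed, a nonzero $u\in S$ has isolated zeros and is real where $q\neq0$, so $\dot h=0$ there by 1. By 2, the same holds in the interior of $\{q=0\}$. The union of these two sets is dense.

Thus $S\ne0$ if and only if $I_{5d}\equiv0$. If $J_5\not\equiv0$, then $\dim S\le1$ by (13) and observation 1, and we are done.

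Suppose that $J_5\equiv0$. Then $\dot h\equiv0$, so $a$ and $p=a'+ha-4K$ are real and annihilated by $e_2$. Adjoin to (13) its consequence $\bar D(t\nu)=pu$. By (1), the resulting system is
$$2u'=t-au,\qquad 2i\dot u=(a+4h)u-t,\qquad t'=ht+p\operatorname{Re}u,\qquad \dot t=p\operatorname{Im}u .$$
The compatibility condition for $u$ is the equation just adjoined. The one for $t$ is
$$0=(e_1+h)\dot t-e_2t'=(p'-wp)\operatorname{Im}u,\qquad\text{where } w=a+2h=\tfrac25(m+4h).$$
From $q=0$ we get $a'=\frac12a^2+2K$. Hence $p=\frac12aw-2K$ and $w'=\frac12w(a-2h)$, and so
$$p'-wp=3w\left(K-\tfrac12ah\right)-2k=-\tfrac2{25}\,k^{-9}J_4 .$$
If $J_4\equiv0$, all initial values $(u,t)\in\mathbb C\times\mathbb R$ occur, and $\dim S=3$. Otherwise all solutions are real on some disc, and $\dim S=1$ by observation 1. ∎

## 5. Scalar form and comparison with Kruglikov's formulas

The proofs above do not depend on this section.

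### Scalar form

Assume that $dK\ne0$ and $I_{4b}\neq0$, and work in the gradient frame. Put
$$(m,n,h)=k^{-3}(I_{4a},I_{4b},I_{4c}),\qquad (P,Q,R)=k^{-4}(I_{5a},I_{5b},I_{5c}).$$
Then $\gamma=h+in$ and $a=\frac25(m-h-2in)$. From $\nabla_{e_1}e_1=ne_2$ we get
$$m'=P+2n^2-m^2,\qquad n'=Q+n(h-2m),\qquad h'=R-2n^2-mh .$$
By (1), $q=2(a'-ina)-a^2-4K$. Substitution gives
$$c=\frac{I_{4b}(19I_{4a}-9I_{4c})-10I_3I_{5b}-i\,(J_5+14I_{4b}^2)}{35\,k^3I_{4b}},$$
$$A=(e_1+ie_2+\bar\gamma)(c-a)+|c|^2+4K,\qquad B=(e_1+ie_2-3\bar\gamma+\bar c-\bar a)\,\bar c.\tag{14}$$

**Corollary 3.** *Under the hypotheses of Theorem 1(b), $g$ is Liouville if and only if, in the gradient frame,*
$$|A|^2=|B|^2,\qquad \operatorname{Im}\big((A_+-\overline{B_+})\tau\big)=0,\qquad \operatorname{Re}\big((A_++\overline{B_+})\tau\big)=0,$$
*where $\tau$ is either square root of $-B/A$. The first two conditions have order at most 6, and the third has order at most 7.*

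*Proof.* If $|A|=|B|$, then $\bar\tau/\tau=-A/B$. So $BA_+=AB_+$ is equivalent to $A_+\tau+B_+\bar\tau=0$. The last two conditions are the imaginary and real parts of this equation. By (14), both $A_+$ and $\overline{B_+}$ equal $(e_1^2+e_2^2)c$ up to terms of order at most 6. ∎

### These are Kruglikov's conditions

In [K, §§4, 7, 9] the invariants are defined through equations $E_1,\dots,E_7$, which correspond to ours as follows.

- $E_1,\dots,E_4$ are $\bar Du=0$, $Du+\bar Dv=0$ and their conjugates.
- $E_5$, after $v$ is eliminated, says that $5\,DK\,Du+2u\,D^2K=5\varphi\,DK$ is real.
- $E_6$ is obtained by differentiating $E_5$ along $\operatorname{grad}K$ and eliminating second derivatives. This is the relation $bt+2\operatorname{Im}(qu)=0$.

So $E_1,\dots,E_6$ amount to (10) together with the quadrature for $v$. Kruglikov defines $A,B$ as the coefficients of the compatibility condition $E_7$ of this system, which is (11). His relations of order 7 say that the two derivatives of $E_7$, reduced modulo the system, are proportional to $E_7$. These are the relations $BA_\pm=AB_\pm$, and they are unaffected by rescaling $E_7$. Thus the equivalence (i) ⇔ (ii) in Theorem 1(b) is his Theorem 5. Theorems 1(a) and 2 give his Theorems 2, 4 and 6.

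This also explains two facts that [K, §7] notes as unexpected: $v$ is absent from $E_7$, and there are two real compatibility conditions instead of three. Both hold because (10) does not involve $v$ and already implies that $v$ exists.

### Normalisation of the printed polynomials

The polynomials $A,B$ of [K, Theorem 4 and Remark 4] are the expansions of (14), multiplied by $-7I_3I_{4b}$. For example, put $W=k^{-5}I_{6b}$, so that $Q'=W+n(2R+K-P)-mQ$. Then (14) gives
$$-\tfrac74\,n\operatorname{Re}(A+B)=W-\frac{225Q^2+(405h-330m)nQ}{175n}-\frac{n}{175}\big(245P-490R+1505K+588n^2+72m^2-444mh+72h^2\big).$$
The vanishing of the right side is exactly his relation for $I_{6b}$.

The appendix of [K] corresponds to the normalisation
$$(\mathfrak J_1,\mathfrak J_2,\mathfrak J_3,\mathfrak J_4)=-i\,(35k^3I_{4b})^3\,(A_+,\,-B_+,\,B_-,\,-A_-).$$
I read these factors off the terms of order 7 and confirmed them on a sample of the lower terms. I have not proofread the whole appendix, and the identification of the conditions above does not depend on it.

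The signs reveal a misprint in the arXiv version of [K]. The invariant $I_{6d}$ enters the printed $A$ and $B$ with opposite signs, so $I_{7e}$ enters their derivatives with opposite signs. Yet it has the same coefficient in all four printed $\mathfrak J_i$. To use those printed formulas together, one must replace $B$ by $-B$.
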